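\documentclass[reqno,12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\bt{\bar\theta}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bellman equations with growing coefficients]
{Sharp one-sided Schauder estimates for Bellman equations with growing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study nondegenerate Bellman equations in the whole space. The coefficients are H\"older continuous in the space variables and may be unbounded, and no continuity in time is assumed. We find the optimal upper bound for second differences of solutions that is independent of the size of the coefficients. In particular, solutions are semiconcave if the diffusion coefficient has a square Dini gradient. The constant is the same for all convex Hamiltonians and in all dimensions. For a Lipschitz diffusion coefficient one loses exactly the square root of a logarithm. Examples, both parabolic and elliptic, show that the bound is attained and that no corresponding lower bound exists.
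\end{abstract}

\maketitle

\section{Introduction}

This article is about the Bellman equation
\begin{equation}\label{bell}
u_t+\cF[u]=0,\qquad \cF[u]:=\inf_{\gamma\in\Gamma}\,(L^\gamma u+f^\gamma),
\end{equation}
where $\Gamma$ is an arbitrary nonempty set, $x$ runs over $\bR^d$, and
$$
L^\gamma u=\tr\big(a^\gamma(t,x)D^2u\big)+b^\gamma(t,x)\cdot Du-c^\gamma(t,x)u.
$$
The elliptic equation $\cF[u]=0$ is the special case in which nothing depends on $t$.

Our assumptions are of the kind used by Krylov and Priola \cite{KP} for a single operator. The matrices $a^\gamma$ are uniformly positive definite, and the coefficients are H\"older continuous in $x$ on unit balls, uniformly in $t$, in $\gamma$, and in the ball. Their sizes are not allowed to enter the estimates. So the drifts may grow linearly, and they may differ from one another by arbitrarily large amounts.

The main result of \cite{KP} is that, for linear equations, the Schauder constant does not depend on the sizes of $b$ and $c$. This had been discovered for Ornstein--Uhlenbeck operators in \cite{DL}. One of the motivations given in \cite{KP} is stochastic control, whose basic equation is \eqref{bell}, and we ask what becomes of the theorem in that setting. The proof in \cite{KP} removes the drift by passing to a frame that moves along a trajectory of $b$. No frame removes two different large drifts at once. In fact, for \eqref{bell} not even the modulus of continuity of $Du$ can be estimated independently of the drifts (Remark \ref{rem corner}).

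We show that the upper bound on second differences survives, and we find its exact form. Let $\rho(r)$ measure the deviation of the diffusion coefficients from affine functions at scale $r$. In Theorem \ref{thm main} we prove that
\begin{equation}\label{intro}
u(t,x+h)+u(t,x-h)-2u(t,x)\le N|h|^2\Big(1+\int_{|h|}^1\frac{\rho^2(r)}{r^3}\,dr\Big)^{1/2}.
\end{equation}
In Theorem \ref{thm sharp} we prove that for regularly varying $\rho$ this is attained, up to a constant factor, at every small scale. The right-hand side of \eqref{intro} is of order
\begin{itemize}
\item $|h|^{1+s}$ if the diffusion coefficients are of class $C^s$, $0<s<1$;
\item $|h|^2\sqrt{\log(1/|h|)}$ if they are Lipschitz continuous;
\item $|h|^2$ if their gradients have a modulus of continuity $\omega$ such that $\int_0^1\omega^2(r)r^{-1}\,dr<\infty$.
\end{itemize}
In all three cases $b^\gamma$, $c^\gamma$, and $f^\gamma$ are only H\"older continuous. Thus the threshold for semiconcavity is a square Dini condition on $Da^\gamma$. As far as we know, \eqref{intro} is new even for the equation
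$$
u_t+\Delta u-H(Du)+f=0,\qquad f(t,\cdot)\in C^\alpha.
$$
For this equation it gives $D^2u\le NI$, with one constant for all convex functions $H$ and all $d$.

We also prove unique solvability (Theorem \ref{thm exist}), for which the coefficients are assumed locally H\"older continuous in $t$, in a purely qualitative way. As a complement, Theorem \ref{thm two} gives a condition under which the Hessian of a solution of the elliptic equation is bounded from both sides.

Let us compare \eqref{intro} with earlier work. The Evans--Krylov theory, in the form given to it for H\"older data in \cite{Sa}, \cite{W} (see also \cite{Li}), yields interior H\"older estimates of $D^2u$. The constants there depend on the size of the drifts and on the regularity of the coefficients in $t$. Global gradient estimates with unbounded coefficients were obtained in \cite{PW} for linear equations and by Porretta and Priola \cite{PP} for Bellman--Isaacs equations. Our Lemma \ref{lem lip} is a result of this type, and we prove it by their method, which goes back to \cite{IL}.

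The classical semiconcavity estimates of control theory (\cite[Chapter 4]{Kr}, \cite[Section VII]{IL}) assume bounds on the second derivatives of the data. Reflection couplings were used for second-order bounds in \cite{Co} and \cite{CCE}, for particular classes of Hamiltonians. Fractional semiconcavity for first-order equations with H\"older coefficients is studied in \cite{CC}.

Our proof applies the maximum principle to
$$
\theta u(t,x)+(1-\theta)u(t,y)-u(t,z),
$$
with the weight $\theta$ as one of the variables. For $z=\theta x+(1-\theta)y$ this is the concavity function of Korevaar \cite{Ko} and Kennington \cite{Ke}. The closest work in method is that of Hung, Liu, and Trudinger \cite{HLT}. They combine this function with a reflection to obtain Hessian bounds for the $\sigma_2$ and Monge--Amp\`ere equations with Dini data. Their three points are collinear, and their constants depend on the Lipschitz constant of the equation in $Du$.

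When the diffusion depends on $x$, we have to let $z$ leave the segment and penalize its deviation, as Ishii and Lions \cite{IL} do for $\theta=1/2$. We use a penalty whose Hessian has a null direction, and we tilt the reflection so that it acts exactly in that direction (Lemma \ref{lem three}). This is what produces the sharp integral in \eqref{intro}.

Heuristically, the square appears because $Du$ behaves like a bounded martingale along an optimal trajectory. Hence $D^2u$ is square integrable along that trajectory, and the roughness of $a^\gamma$ is paired with it. Our examples are designed to give equality in the resulting Cauchy--Schwarz inequality.

The results are stated in Section \ref{sec main}. Section \ref{sec three} contains the analysis of the test function, which does not involve the equation. Theorems \ref{thm main}, \ref{thm exist}, and \ref{thm two} are proved in Section \ref{sec proofs}, and Theorem \ref{thm sharp} in Section \ref{sec sharp}.

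\section{Main results}\label{sec main}

The coefficients are defined for $(t,x)\in\bR^{d+1}$. We denote by $\|\cdot\|$ the Hilbert--Schmidt norm of a matrix, and we write
$$
\bt=1-\theta,\qquad \Delta^2_hu(t,x)=u(t,x+h)+u(t,x-h)-2u(t,x).
$$

\begin{hypothesis}\label{H1}
There are constants $\delta,K>0$, $\alpha\in(0,1)$, and $F_\alpha\ge0$ for which the following hold.

(i) We have $c^\gamma\ge0$ and $a^\gamma=\delta I+\sigma^\gamma(\sigma^\gamma)^*$, where $\sigma^\gamma(t,x)$ is a $d\times d_1$ matrix.

(ii) For all $\gamma$ and $t$ (omitted from the notation) and $|x-y|\le1$,
$$
\|\sigma(x)-\sigma(y)\|+|b(x)-b(y)|+|c(x)-c(y)|\le K|x-y|^\alpha,
$$
$$
|f(x)-f(y)|\le F_\alpha|x-y|^\alpha.
$$

(iii) The function $\sup_\gamma(\|\sigma^\gamma\|+|b^\gamma|+c^\gamma+|f^\gamma|)(t,0)$ is locally bounded in $t$.
\end{hypothesis}

The bound in (iii) does not enter any of our estimates. If the matrices $a^\gamma$ are uniformly bounded and uniformly H\"older continuous in $x$, and $a^\gamma\ge2\delta I$, one can take $\sigma^\gamma=(a^\gamma-\delta I)^{1/2}$.

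\begin{hypothesis}\label{H2}
There is a continuous nondecreasing function $\rho\ge0$ on $[0,1]$ such that, for all $\gamma$, $t$, $\theta\in[0,1]$, and $|x-y|\le1$,
$$
\|\theta\sigma(x)+\bt\sigma(y)-\sigma(\theta x+\bt y)\|\le K\rho\big((\theta\bt)^{1/2}|x-y|\big).
$$
\end{hypothesis}

This is not an additional restriction. For any $z$ we have
\begin{equation}\label{var}
\theta|x-z|^2+\bt|y-z|^2=\theta\bt|x-y|^2+|z-\theta x-\bt y|^2,
\end{equation}
so by Jensen's inequality Hypothesis \ref{H1} implies Hypothesis \ref{H2} with $\rho(r)=r^\alpha$. In the same way one can take $\rho(r)=r$ for Lipschitz $\sigma^\gamma$. If the directional derivatives of $\sigma^\gamma$ have a concave modulus of continuity $K\omega$, then Taylor's formula and the inequality $\omega(r')\le(1+r'/r)\omega(r)$ allow $\rho(r)=2r\omega(r)$. Set
$$
\Theta(r)=\Big(1+\int_r^1\frac{\rho^2(\tau)}{\tau^3}\,d\tau\Big)^{1/2}.
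$$

By a \emph{solution} of \eqref{bell} on a time interval we mean a bounded function $u$ on the product of that interval and $\bR^d$ with the following properties. The functions $u$, $Du$, and $D^2u$ are continuous in $(t,x)$. For every $x$, the function $u(\cdot,x)$ is locally absolutely continuous and \eqref{bell} holds for almost all $t$.

Here is the a priori estimate.

\begin{theorem}\label{thm main}
Assume Hypotheses \ref{H1} and \ref{H2}. Let $u$ be a solution of \eqref{bell} on $[t_0,t_0+1]$, and put $M=\sup|u|+F_\alpha$. Then, for all $x\in\bR^d$ and $0<|h|\le1$,
\begin{equation}\label{main}
|Du(t_0,x)|\le NM,\qquad \Delta_h^2u(t_0,x)\le NM|h|^2\,\Theta(|h|),
\end{equation}
where $N$ depends only on $\delta$, $K$, and $\alpha$. In particular, if
\begin{equation}\label{dini}
\int_0^1\frac{\rho^2(r)}{r^3}\,dr<\infty,
\end{equation}
then $D^2u(t_0,x)\le NM\Theta(0)I$.
\end{theorem}

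The next theorem shows that $\Theta$ cannot be replaced by a function of smaller order. It covers $\rho(r)=r^s$ for $\alpha\le s\le1$, and $\rho(r)=r(\log(e/r))^{-q}$ for $0\le q\le1/2$.

\begin{theorem}\label{thm sharp}
Let $\alpha\in(0,1)$. Let $\rho$ be nondecreasing on $[0,1]$, and smooth and positive on $(0,1]$, with $0\le\rho(r)\le r^\alpha$. Suppose that $r\rho'(r)/\rho(r)\to s\in(0,1]$ as $r\downarrow0$, and that \eqref{dini} fails. Then there are $K,\varepsilon_0,h_0>0$ such that the following hold for every $h\in(0,h_0)$.

(i) For $d=2$ there are an equation \eqref{bell}, satisfying Hypotheses \ref{H1} and \ref{H2} with $\delta=1/4$, and a solution $u$ on $\bR$ such that $\sup|u|+F_\alpha\le1$ and
$$
\Delta^2_{he_1}u(0,0)\ge\varepsilon_0h^2\,\Theta(h).
$$
In this equation $a^\gamma$ is independent of $\gamma$, $a^\gamma\le2I$, and $b^\gamma$ is independent of $x$.

(ii) For $d=3$ the first assertion of (i) holds with an equation and a solution that are independent of $t$.
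\end{theorem}

For solvability we need one more assumption.

\begin{hypothesis}\label{H3}
On each bounded subset of $\bR^{d+1}$ the functions $a^\gamma,b^\gamma,c^\gamma,f^\gamma$ are H\"older continuous in $(t,x)$, uniformly in $\gamma$. Moreover, $c^\gamma\ge\delta$, and there is a constant $F_0\ge0$ such that
$$
\inf_\gamma(f^\gamma-F_0c^\gamma)\le0\le\inf_\gamma(f^\gamma+F_0c^\gamma).
$$
\end{hypothesis}

The last condition holds, for instance, if $|f^\gamma|\le F_0c^\gamma$, which is the condition used in \cite{KP}.

\begin{theorem}\label{thm exist}
Under Hypotheses \ref{H1}, \ref{H2}, and \ref{H3}, equation \eqref{bell} has a unique solution $u$ on $\bR$. We have $|u|\le F_0$, and \eqref{main} holds for all $t_0$ with $M=F_0+F_\alpha$. If the data do not depend on $t$, then neither does $u$.
\end{theorem}

\begin{corollary}\label{cor H}
Under the same hypotheses, let $H$ be any finite convex function on $\bR^d$ with $H(0)=0$. Then the equation
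$$
u_t+\cF[u]=H(Du)
$$
has a unique solution on $\bR$ with bounded gradient. It satisfies \eqref{main} with $M=F_0+F_\alpha$ and with the same $N$, which is independent of $H$.
\end{corollary}

\begin{proof}
Let $H_R$ be the supremum of all affine functions supporting $H$ at points of the ball $\{|p|\le R\}$. These affine functions have bounded coefficients, and $H_R=H$ in the ball. The equation with $H_R$ in place of $H$ has the form \eqref{bell} with a larger set $\Gamma$, and it satisfies our hypotheses with the same constants. If $R\ge N(F_0+F_\alpha)$, its solution has $|Du|\le R$ and therefore solves the equation with $H$. Conversely, a solution with bounded gradient solves the equation with $H_R$ for all large $R$, which gives uniqueness.
\end{proof}

For elliptic equations there is a two-sided bound whenever the controller is not forced to move fast in any direction. Here H\"older continuity of $a^\gamma$ suffices.

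\begin{theorem}\label{thm two}
Assume Hypotheses \ref{H1} and \ref{H3}, with data independent of $t$ and $a^\gamma\le KI$. Suppose that for every $x$ and every unit vector $e$ there is a $\gamma$ such that
$$
b^\gamma(x)\cdot e\le K,\qquad c^\gamma(x)\le K,\qquad f^\gamma(x)\le KF_0.
$$
Then the bounded solution of $\cF[u]=0$ satisfies $\|D^2u\|\le N(F_0+F_\alpha)$ in $\bR^d$, where $N=N(\delta,K,\alpha,d)$.
\end{theorem}

\begin{remark}\label{rem corner}
In Theorem \ref{thm main} there is no lower bound for $\Delta_h^2u$ better than the trivial one, $-NM|h|$, even if $a^\gamma=I$. Indeed, as we recall in Step 3 of Section \ref{sec sharp}, the equation $u_t+u_{yy}-j|u_y|=0$ turns a fixed smooth function, in time $1/j$, into a function that tends to $-|y|$ on $[-1,1]$ as $j\to\infty$.

In Theorem \ref{thm two} one cannot estimate the modulus of continuity of $D^2u$. Take $0\le\zeta\in C_0^\infty(\bR)$ equal to $1$ near the origin, and define $u_n$ by
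$$
u_n(0)=0,\qquad u_n'(x)=-n^{-1}\zeta(x)(1-e^{-n|x|})\operatorname{sign}x.
$$
The functions $u_n''-n|u_n'|-u_n$ are bounded and Lipschitz continuous uniformly in $n$, while $u_n''=-e^{-n|x|}$ near the origin.
\end{remark}

\begin{remark}
Theorem \ref{thm main} applies to the Cauchy problem up to the terminal time $S$, provided that $u(S,\cdot)=g\in C^{2+\alpha}$. Following \cite{KP}, we continue the problem to $t>S$. Here this is done by setting $u=g$, $\sigma^\gamma=0$, $b^\gamma=0$, $c^\gamma=0$, and $f^\gamma=-\delta\Delta g$.
\end{remark}

\begin{remark}
It is observed in \cite[Remark 2.7]{KP} that $b\cdot Du$ stays bounded however large $b$ is. One half of this persists for elliptic Bellman equations. Since $L^\gamma u+f^\gamma\ge0$, under \eqref{dini} we have
$$
b^\gamma\cdot Du\ge c^\gamma u-f^\gamma-NM\Theta(0)\tr a^\gamma\qquad\text{for every }\gamma.
$$
In the linear case the other half is the same inequality for $-u$.
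\end{remark}

\section{The three-point test function}\label{sec three}

In this section $\rho$ is continuous and nondecreasing, and $0\le\rho(r)\le r^\alpha$. Put $\beta=\alpha/4$ and
$$
Q(V)=1+\int_V^1\frac{\rho^2(\sqrt s)}{s^2}\,ds,\qquad
\psi(V)=\int_0^Ve^{-s^\beta}Q^{1/2}(s)\,ds.
$$
Note that $Q(V)\le2\Theta^2(\sqrt V)$.

\begin{lemma}\label{lem psi}
For $0<V\le1/4$ we have
\begin{gather}
1/3\le\psi'\le(1-\alpha)^{-1/2}V^{(\alpha-1)/2},\label{psi1}\\
V\psi'\le\psi\le4VQ^{1/2}\le12V\psi',\label{psi2}\\
-V\psi''\ge\beta V^\beta\psi'+\frac{\rho^2(\sqrt V)}{18\psi}.\label{psi3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{psi1} follows from $1\le Q(V)\le(1-\alpha)^{-1}V^{\alpha-1}$. Since $\psi'$ decreases, $V\psi'\le\psi$. By the monotonicity of $\rho$,
$$
Q(s)\le Q(V)+\frac{\rho^2(\sqrt V)}s\quad(s<V),\qquad Q(V)\ge\frac{\rho^2(\sqrt V)}{2V}.
$$
Hence $\psi\le VQ^{1/2}+2\sqrt V\rho(\sqrt V)\le(1+2\sqrt2)VQ^{1/2}$, which gives \eqref{psi2}. Finally,
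$$
-V\psi''=\beta V^\beta\psi'+e^{-2V^\beta}\frac{\rho^2(\sqrt V)}{2V\psi'},
$$
and \eqref{psi3} follows from $V\psi'\le\psi$.
\end{proof}

On the set
$$
\cD=\{(x,y,z,\theta)\in\bR^{3d}\times(0,1):0<|x-y|\le1\}
$$
we use the notation
$$
h=x-y,\qquad r=|h|,\qquad V=\theta\bt r^2,\qquad w=z-\theta x-\bt y.
$$
Thus $r\ge2\sqrt V$. Let $u,v\in C^2(\bR^d)$ satisfy $v\ge u$ and $|Du|\le N_0$, where $N_0\ge1$. For $\lambda\ge24N_0^2$ define
\begin{equation}\label{Phi}
\Phi=\theta u(x)+\bt u(y)-v(z)-\lambda\psi(V)-\frac{|w|^2}{2\psi(V)}.
\end{equation}
The first three terms add up to at most $2N_0\theta\bt r+N_0|w|$. Also, $N_0|w|\le|w|^2/(2\psi)+N_0^2\psi/2$. Therefore
\begin{equation}\label{Phi bound}
\Phi\le2N_0V/r-\lambda\psi(V)/2\le N_0\sqrt V.
\end{equation}

The following lemma is the main step in the proof of Theorem \ref{thm main}.

\begin{lemma}\label{lem three}
There is a $\lambda_0=\lambda_0(N_0,\alpha)\ge24N_0^2$ with the following property. Let $\lambda\ge\lambda_0$, and let $\Phi$ attain a positive maximum over $\cD$ at $(x,y,z,\theta)$. Put
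$$
X=D^2u(x),\quad Y=D^2u(y),\quad Z=D^2v(z),\quad E=\theta X+\bt Y-Z.
$$
Then
\begin{gather}
r\le12N_0/\lambda\le1/2,\qquad |w|\le N_0\psi\le\sqrt V,\label{small}\\
Dv(z)=\theta Du(x)+\bt Du(y),\label{bary}\\
E\le0,\qquad \tr E\le\lambda V\psi''/4,\label{gain}
\end{gather}
and for all $\xi,\eta,\zeta\in\bR^d$
\begin{equation}\label{loss}
\theta X\xi\cdot\xi+\bt Y\eta\cdot\eta-Z\zeta\cdot\zeta
\le\frac2\psi|\zeta-\theta\xi-\bt\eta|^2+3\lambda\psi'\theta\bt|\xi-\eta|^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Phi bound} and Lemma \ref{lem psi},
\begin{equation}\label{rpsi}
r/3\le r\psi'\le r\psi/V\le4N_0/\lambda.
\end{equation}
This gives the bound on $r$, so the maximum is attained in the interior of $\cD$. It also gives $N_0\psi\le2N_0^2\sqrt V/\lambda\le\sqrt V$.

Set $p=-w/\psi$ and $\mu=\lambda-|p|^2/2$. Differentiating $\Phi$ in $z$, $x$, and $y$, we find
\begin{equation}\label{first}
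Dv(z)=p,\quad Du(x)=p+2\mu\psi'\bt h,\quad Du(y)=p-2\mu\psi'\theta h.
\end{equation}
This proves \eqref{bary}. It follows that $|p|\le N_0$, which completes the proof of \eqref{small} and shows that $\lambda/2\le\mu\le\lambda$.

Now move $(x,y,z,\theta)$ with a constant velocity $(\xi,\eta,\zeta,\tau)$, and denote derivatives along this line by dots. Then
\begin{gather*}
\dot w=\zeta-\theta\xi-\bt\eta-\tau h,\qquad \ddot w=-2\tau(\xi-\eta),\\
\dot V=(\bt-\theta)\tau r^2+2\theta\bt\,h\cdot(\xi-\eta),\\
\ddot V=-2\tau^2r^2+4(\bt-\theta)\tau\,h\cdot(\xi-\eta)+2\theta\bt|\xi-\eta|^2.
\end{gather*}
Denote the left-hand side of \eqref{loss} by $T$. By \eqref{first}, the second derivative of $\theta u(x)+\bt u(y)-v(z)$ equals
$$
T+2\tau p\cdot(\xi-\eta)+4\mu\psi'\tau\,h\cdot(\bt\xi+\theta\eta).
$$
The second derivative of $\lambda\psi+|w|^2/(2\psi)$ equals
$$
\mu(\psi''\dot V^2+\psi'\ddot V)+2\tau p\cdot(\xi-\eta)+\psi^{-1}|\dot w+\psi'\dot Vp|^2.
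$$
Furthermore,
$$
\ddot V-4\tau h\cdot(\bt\xi+\theta\eta)=2\big(\theta|\xi|^2+\bt|\eta|^2-|\theta\xi+\bt\eta+\tau h|^2\big).
$$
Hence the inequality $\ddot\Phi\le0$ reads
\begin{equation}\label{second}
T\le\mu\psi''\dot V^2+\frac{|\dot w+\psi'\dot Vp|^2}\psi
+2\mu\psi'\big(\theta|\xi|^2+\bt|\eta|^2-|\zeta-\dot w|^2\big).
\end{equation}

First take $\tau=0$. Then the last bracket equals $\theta\bt|\xi-\eta|^2$, and $\dot V^2\le4V\theta\bt|\xi-\eta|^2$. Since $\psi''\le0$ and $V\psi'\le\psi$, we get
$$
T\le2\psi^{-1}|\dot w|^2+(8N_0^2+2\lambda)\psi'\theta\bt|\xi-\eta|^2.
$$
This implies \eqref{loss}. Taking $\xi=\eta=\zeta$ in \eqref{loss} shows that $E\le0$.

Next we choose a reflection for which the middle term in \eqref{second} vanishes. By symmetry we may assume that $\theta\le1/2$. Put
$$
q=-r\psi'p,\qquad \tau=\frac{r-2\theta\,h\cdot q}{r^2},\qquad \nu=\frac{\tau h+q}{2\bt},
$$
and take $\xi=\zeta=\nu$, $\eta=-\nu$. Then
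$$
\dot w=2\bt\nu-\tau h=q,\qquad \dot V=\tau r^2+2\theta\,h\cdot q=r,
$$
so that $\dot w+\psi'\dot Vp=0$. By \eqref{rpsi} we have $|q|\le N_0r\psi'\le1/2$, and so $|\nu|\le1+2|q|\le2$. Since $E\le0$, inequality \eqref{second} gives
$$
4\tr E\le E\nu\cdot\nu\le\mu\psi''r^2+4\mu\psi'\nu\cdot q
\le\mu r\big(r\psi''+8N_0(\psi')^2\big).
$$
By Lemma \ref{lem psi},
$$
r|\psi''|/2\ge\beta V^{\beta-1/2}\psi',\qquad
(\psi')^2\le(1-\alpha)^{-1/2}V^{2\beta-1/2}\psi'.
$$
As $V\le(6N_0/\lambda)^2$, we have $8N_0(\psi')^2\le r|\psi''|/2$ if $\lambda_0$ is large enough. Then $\tr E\le\mu r^2\psi''/8\le\lambda V\psi''/4$.
\end{proof}

\section{Proof of the estimates and of solvability}\label{sec proofs}

By Hypothesis \ref{H1}, on a bounded time interval $\sigma^\gamma$ and $b^\gamma$ grow at most linearly in $x$, uniformly in $\gamma$. So for a large constant $C$, depending on the interval, the function $\phi=e^{-Ct}(1+|x|^2)$ satisfies
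\begin{equation}\label{lyap}
\phi_t+L^\gamma\phi\le0\qquad\text{for all }\gamma.
\end{equation}
If $u$ is a solution on $[0,1]$ and $\varepsilon>0$, we set $v=u+\varepsilon\phi$. Then $v\ge u$ and $v_t+\cF[v]\le0$. Also, $v\to\infty$ as $|x|\to\infty$, uniformly in $t$.

The next lemma takes care of the lack of continuity in $t$. It adapts the argument of \cite[Theorem 4.1]{KP}. Given $t_1\in[0,1)$, points $x,y,z$, and $\theta\in[0,1]$, put
$$
\cE=\sup_{\gamma\in\Gamma,\ s\in[0,1]}
\big\{\theta(L^\gamma u+f^\gamma)(x)+\bt(L^\gamma u+f^\gamma)(y)-(L^\gamma v+f^\gamma)(z)\big\}.
$$
Here the coefficients and $f^\gamma$ are taken at time $s$, while $u$ and $v$ are taken at time $t_1$.

\begin{lemma}\label{lem time}
Let $\chi\in C^1(\bR)$ and
$$
G(t)=\theta u(t,x)+\bt u(t,y)-v(t,z)-\chi(t).
$$
If $G(t)\le G(t_1)$ for all $t>t_1$ close to $t_1$, then $\cE+\chi'(t_1)\ge0$.
\end{lemma}

\begin{proof}
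For almost every $t$,
$$
-G'(t)\le\theta\cF[u](t,x)+\bt\cF[u](t,y)-\cF[v](t,z)+\chi'(t).
$$
In all three terms use a $\gamma$ that is almost optimal for $\cF[v](t,z)$. The coefficients at $x,y,z$ are bounded uniformly in $\gamma$ and $t$. The functions $u,v$ and their first and second derivatives in $x$ are continuous. Hence $-G'(t)\le\cE+\chi'(t_1)+o(1)$ as $t\downarrow t_1$. Integrating over $(t_1,t)$ and dividing by $t-t_1$ gives the result.
\end{proof}

\begin{lemma}\label{lem lip}
Assume Hypothesis \ref{H1}, with the H\"older condition on $f^\gamma$ weakened to $|f^\gamma(t,x)-f^\gamma(t,y)|\le1$ for $|x-y|\le1$. Let $u$ be a solution on $[0,1]$ with $|u|\le1$. Then $|Du|\le N_0$ for $t\le1/2$, where $N_0=N_0(\delta,K,\alpha)\ge1$.
\end{lemma}

\begin{proof}
Let $\omega(r)=r-r^{1+\alpha}/4$. Choose $r_0\le1$ so that $K^2r_0^\alpha+Kr_0\le\delta\alpha/2$, and then $N_0\ge4/r_0$ so that $N_0\delta\alpha/2>K+5$. Fix $t_0\in[0,1/2]$. It is enough to show that, for each $\varepsilon>0$,
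$$
u(t,x)-v(t,z)-N_0\omega(|x-z|)-4(t-t_0)\le0
$$
whenever $t_0\le t\le t_0+1/2$ and $|x-z|\le r_0$.

If this is false, the left-hand side has a positive maximum at a point $(t_1,x,z)$ with $t_1<t_0+1/2$ and $0<r:=|x-z|<r_0$. Let $e=(x-z)/r$, and let $X$ and $Z$ be the Hessians of $u$ at $x$ and of $v$ at $z$. Then $Du(x)=Dv(z)=N_0\omega'(r)e$, and
$$
X\xi\cdot\xi-Z\zeta\cdot\zeta\le N_0r^{-1}|\xi-\zeta|^2,\qquad
(X-Z)e\cdot e\le4N_0\omega''(r).
$$
The second inequality comes from the variation $(e,-e)$. Thus $X\le Z$ and $\tr(X-Z)\le-\alpha N_0r^{\alpha-1}$.

Apply the first inequality to the columns of $\sigma^\gamma(x)$ and $\sigma^\gamma(z)$. Using also $v(z)\le u(x)$ and $c^\gamma\ge0$, we obtain, with $\theta=1$,
$$
\cE\le N_0r^{\alpha-1}(-\delta\alpha+K^2r^\alpha+Kr)+K+1<-4.
$$
This contradicts Lemma \ref{lem time}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume that $t_0=0$ and, after dividing $u$ and $f^\gamma$ by $M$, that $M=1$. Replacing $\rho(r)$ with $\min(\rho(r),r^\alpha)$ preserves Hypothesis \ref{H2} and does not increase $\Theta$. So we may also assume that $\rho(r)\le r^\alpha$. The gradient estimate is Lemma \ref{lem lip}. Below, $N$ denotes constants that depend only on $\delta$, $K$, and $\alpha$.

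Let $\Phi$ be defined by \eqref{Phi} with $u(t,\cdot)$ and $v(t,\cdot)$. We claim that there is a $\lambda=\lambda(\delta,K,\alpha)\ge\lambda_0$ such that, for every $\varepsilon>0$,
\begin{equation}\label{claim}
\Phi-8t^2\le0\qquad\text{on }[0,1/2]\times\cD.
\end{equation}
Given the claim, take $t=0$, $\theta=1/2$, $x=z+h$, and $y=z-h$, and let $\varepsilon\downarrow0$. For $0<|h|\le1/2$ we get, by \eqref{psi2},
$$
\Delta_h^2u(0,z)\le2\lambda\psi(|h|^2)\le N|h|^2\Theta(|h|).
$$
For $1/2<|h|\le1$ the estimate follows from $|u|\le1$.

Suppose that \eqref{claim} fails. Consider the set where its left-hand side is at least a given positive number. On this set $z$ and $w$ are bounded, and $V$ is bounded away from zero by \eqref{Phi bound}. The set is therefore compact, and a positive maximum is attained at some $(t_1,x,y,z,\theta)$. Since $\Phi<2$, we have $t_1<1/2$. By \eqref{Phi bound}, $8t_1^2\le N_0\sqrt V$. Hence Lemma \ref{lem time} gives
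\begin{equation}\label{E lower}
\cE\ge-16t_1\ge-NV^{1/4}.
\end{equation}

We now estimate $\cE$ from above by means of Lemma \ref{lem three}. Fix $\gamma$ and $s$, and drop them from the notation. By \eqref{small} and \eqref{var}, we have $|x-z|,|y-z|\le1$ and
\begin{equation}\label{moment}
\theta|x-z|^\alpha+\bt|y-z|^\alpha\le(2V)^{\alpha/2}.
\end{equation}

\emph{Lower order terms.} By \eqref{bary}, the terms containing $b$ add up to
$$
\theta(b(x)-b(z))\cdot Du(x)+\bt(b(y)-b(z))\cdot Du(y).
$$
This is where the size of the drift disappears. Since $c(z)\ge0$ and $v(z)\le\theta u(x)+\bt u(y)$, the terms containing $c$ add up to at most
$$
\theta(c(z)-c(x))u(x)+\bt(c(z)-c(y))u(y).
$$
By \eqref{moment}, the total contribution of $b$, $c$, and $f$ is at most $NV^{\alpha/2}$.

\emph{Second order terms.} Apply \eqref{gain} to the part $\delta I$ of $a$, and \eqref{loss} to the columns of $\sigma(x)$, $\sigma(y)$, $\sigma(z)$. Since $\theta\bt r^{2\alpha}\le V^\alpha$, the second order terms add up to at most
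\begin{equation}\label{2nd terms}
\frac{\delta\lambda}4V\psi''+\frac2\psi\|\Sigma\|^2+3\lambda K^2V^\alpha\psi',
\end{equation}
where $\Sigma=\sigma(z)-\theta\sigma(x)-\bt\sigma(y)$.

To estimate $\Sigma$, let $\bar z=\theta x+\bt y$. If $w\ne0$, put
$$
R=\min(1,V/|w|),\qquad \theta'=|w|/R,\qquad x'=\bar z+Rw/|w|.
$$
By \eqref{small} we have $\theta'\le1$. Moreover, $z=\theta'x'+(1-\theta')\bar z$ and $\theta'R^2\le V$. Therefore
$$
\|\sigma(z)-\sigma(\bar z)\|\le K\rho(\sqrt V)+\theta'\|\sigma(x')-\sigma(\bar z)\|
\le K\rho(\sqrt V)+K\theta'.
$$
Here $\theta'=\max(|w|,|w|^2/V)\le N\psi^2/V$, because $|w|\le N_0\psi$ and $\psi\ge V/3$. Using Hypothesis \ref{H2} once more, we get
$$
\|\Sigma\|\le2K\rho(\sqrt V)+N\psi^2/V,
$$
and this also holds if $w=0$. By Lemma \ref{lem psi}, $\psi^3/V^2\le NV(\psi')^3\le NV^\alpha\psi'$. Thus
$$
\psi^{-1}\|\Sigma\|^2\le N\psi^{-1}\rho^2(\sqrt V)+NV^\alpha\psi'.
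$$

We combine these bounds with \eqref{E lower} and \eqref{psi3}, and use that $V^{1/4}+V^{\alpha/2}\le6V^\beta\psi'$. The result is
$$
\frac{\delta\lambda}4\Big(\beta V^\beta\psi'+\frac{\rho^2(\sqrt V)}{18\psi}\Big)
\le N(1+\lambda V^{3\beta})V^\beta\psi'+N\frac{\rho^2(\sqrt V)}\psi.
$$
Since $V\le(6N_0/\lambda)^2$, this is impossible if $\lambda=\lambda(\delta,K,\alpha)$ is large enough. This proves \eqref{claim}.
\end{proof}

For solvability we use the following known result (see \cite{Sa}, \cite{W}, and \cite[Chapter XIV]{Li}). Let $B$ be a ball and $\mathcal C=(T_1,T_2)\times B$. Suppose that $a^\gamma\ge\delta I$ and $c^\gamma\ge0$, and that the data are bounded and H\"older continuous in $\bar{\mathcal C}$, uniformly in $\gamma$. Then \eqref{bell} has a solution in $C^{1,2}(\mathcal C)\cap C(\bar{\mathcal C})$ that vanishes on the lateral boundary and for $t=T_2$. Moreover, for any bounded $C^{1,2}$ solution, the functions $u,u_t,Du,D^2u$ satisfy interior H\"older estimates. The exponent and the constants depend only on $d$, $\delta$, $\sup|u|$, the bounds on the data, and the distance to the boundary.

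\begin{proof}[Proof of Theorem \ref{thm exist}]
Solve the equation in the cylinders $(-n,n)\times\{|x|<n\}$ with zero boundary data. By Hypothesis \ref{H3}, the constant $F_0$ is a supersolution and $-F_0$ is a subsolution. So these solutions are bounded by $F_0$ in absolute value. By the interior estimates, a subsequence converges to a solution on $\bR$.

Under Hypothesis \ref{H3} every solution is of class $C^{1,2}$. Uniqueness therefore follows from this comparison principle: if $u^1,u^2\in C^{1,2}(\bR^{d+1})$ are bounded, then
\begin{equation}\label{comp}
u^1_t+\cF[u^1]\ge0\ge u^2_t+\cF[u^2]\quad\Longrightarrow\quad u^1\le u^2.
\end{equation}
To prove it, fix $T<S$ and consider, on $[T,S]\times\bR^d$, the function
$$
W=u^1-u^2-\varepsilon\phi-e^{\delta(t-S)}\sup|u^1-u^2|.
$$
By \eqref{lyap} and $c^\gamma\ge\delta$, we have $W_t+\sup_\gamma L^\gamma W\ge0$. Also, $W<0$ for $t=S$ and for large $|x|$. At a positive maximum we would have $W_t+\sup_\gamma L^\gamma W\le-\delta W<0$. Hence $W\le0$. Now let $\varepsilon\downarrow0$ and then $S\to\infty$.

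The estimates follow from Theorem \ref{thm main}. If the data are independent of $t$, uniqueness shows that $u$ coincides with its translates in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm two}]
Let $F_0+F_\alpha=1$, and assume first that $B:=\sup\|D^2u\|<\infty$. We repeat the proof of \eqref{claim}, with $\psi$ constructed from $\rho\equiv0$. Instead of \eqref{2nd terms}, we write the second order terms as
$$
\tr(a(z)E)+\theta\tr\big((a(x)-a(z))X\big)+\bt\tr\big((a(y)-a(z))Y\big).
$$
By \eqref{gain} and \eqref{moment}, this is at most $\delta\lambda V\psi''/4+NBV^{2\beta}$. So at a positive maximum
$$
\lambda\le N(1+BV^\beta)\le N(1+B\lambda^{-\alpha/2}).
$$
This is false for $\lambda=N_1(1+B)^{2/(2+\alpha)}$ if $N_1$ is large. For this $\lambda$ we get $D^2u\le2\lambda I$, because $\psi(V)\le V$.

Fix $x$, take a unit vector $e$ with $Du(x)=|Du(x)|e$, and choose $\gamma$ as in the statement. From $L^\gamma u+f^\gamma\ge0$ we obtain $\tr(a^\gamma D^2u)\ge-N$ at $x$. Hence
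$$
\delta\tr(2\lambda I-D^2u)\le\tr\big(a^\gamma(2\lambda I-D^2u)\big)\le N\lambda.
$$
Thus $B\le N(1+B)^{2/(2+\alpha)}$, and so $B\le N$.

In the general case, compose all the data with the nearest point projection onto $\{|x|\le n\}$. The assumptions of the theorem hold with the same constants, and the new data are bounded. By the interior estimates, the corresponding solutions $u_n$ have bounded Hessians, so $\|D^2u_n\|\le N$. By the interior estimates and uniqueness, $u_n\to u$ in $C^2$ on bounded sets.
\end{proof}

\section{Proof of sharpness}\label{sec sharp}

Here we prove Theorem \ref{thm sharp}. The solution will have a ridge along the first axis. Large controlled drifts keep the width of the ridge equal to a prescribed function $\ell_0(t)$. The diffusion across the ridge oscillates along it and bends its crest upwards.

Points of $\bR^2$ are written as $X=(x,y)$. We put $\eta=\alpha/20$. The constants $N$ depend only on $\rho$ and $\alpha$, and all assertions are made for sufficiently small $h$. Near the origin $\rho(r)/r^2$ is decreasing.

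\medskip
\emph{Step 1. Choice of scales.} We claim that there is an $R=R(h)\ge4h$, with $R\to0$ as $h\to0$, such that the number
$$
\vartheta=\Big(2\int_h^R\frac{\rho^2(r)}{r^3}\,dr\Big)^{1/2}
$$
satisfies
\begin{equation}\label{scales}
\vartheta\ge\frac{\Theta(h)}N,\qquad
\frac{\rho(r)}{Nr}\le\vartheta\le\frac{\rho(r)}{r^{1+\eta}}\quad\text{for }h\le r\le R.
\end{equation}
The bound $\vartheta\ge\rho(r)/(Nr)$ holds for any small $R\ge4h$. Indeed, one of the intervals $[r/2,r]$ and $[r,2r]$ lies in $[h,R]$, and on it $\rho\ge\rho(r)/4$.

If $s<1$, take $R=4h$. Since $\rho(r)r^{-(1+s)/2}$ decreases near the origin, $\Theta(h)\le N\rho(h)/h$. As $\vartheta\le2\Theta(h)$, the remaining inequalities follow.

If $s=1$, then for each $\varepsilon>0$ we have $\rho(r)\ge r^{1+\varepsilon}$ and $\Theta(r)\le r^{-\varepsilon}$ for small $r$. Take $R=\Theta(h)^{-2/\eta}$. Then $R\ge4h$, $R\to0$, and $\Theta(R)\le R^{-\eta/4}=\Theta(h)^{1/2}$. Since $\vartheta^2=2\Theta^2(h)-2\Theta^2(R)$, for $r\le R$ we get
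$$
\Theta(h)\le\vartheta\le2R^{-\eta/2}\le\rho(r)r^{-1-\eta}.
$$
This proves the claim.

Put $S=R^2-h^2$. From now on, for $0\le t\le S$,
$$
r=r(t)=\sqrt{t+h^2},\qquad \varrho=\rho(r),\qquad
\ell_0=\vartheta r^2/\varrho,\qquad P=r^{1-4\eta}.
$$
Then
\begin{equation}\label{l0}
r/N\le\ell_0\le r^{1-\eta},\qquad 0\le\ell_0'\le\ell_0/r^2,
\end{equation}
\begin{equation}\label{CS}
\int_0^S\frac{dt}{\ell_0^2}=1,\qquad \int_0^S\frac{\varrho}{r^2\ell_0}\,dt=\vartheta.
\end{equation}

\medskip
\emph{Step 2. A model solution.} For $0\le t\le\tau\le S$ let
$$
G(t,\tau)=\frac{\varrho(\tau)}{\ell_0(\tau)}
\exp\Big(-\int_t^\tau\frac{dt'}{\ell_0^2(t')}-\frac{\tau-t}{r^2(\tau)}\Big).
$$
The exponential lies between $e^{-2}$ and $1$. Define
$$
m(t,x)=\int_t^SG(t,\tau)\Big(\cos\frac x{r(\tau)}-1\Big)d\tau,\qquad
A(t,x)=\varrho\cos\frac xr,
$$
$$
\ell=\ell_0+m,\qquad \nu=\frac m{\ell_0},\qquad
\kappa(t)=\ell_0'+\frac{1+\varrho}{\ell_0}+m_{xx}(t,0).
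$$
Differentiation gives $m_t+m_{xx}=m/\ell_0^2+(\varrho-A)/\ell_0+m_{xx}(t,0)$. In other words,
\begin{equation}\label{ell eq}
\kappa-\ell_t-\ell_{xx}=(1+A-\nu)/\ell_0.
\end{equation}
By \eqref{CS}, $|m_{xx}|\le\vartheta$ and $|m_{xxx}|\le\vartheta/r$. Also, $m=m_x=0$ at $x=0$. Since $\vartheta\ell_0\le\varrho r^{-2\eta}\le1$, it follows from \eqref{l0} that
\begin{equation}\label{kappa}
0\le\kappa\le Nr^{-1-\eta}.
\end{equation}

Write $g=O(\omega)$ if $|g|+r|Dg|+r^2\|D^2g\|\le N\omega$ for $|X|\le2P$. We have $m=O(\vartheta P^2)$ and $m_x=O(\vartheta P)$. So, by \eqref{scales} and \eqref{l0},
$$
A=O(\varrho),\qquad \nu=O(\varrho r^{-9\eta}),\qquad m_x=O(\varrho r^{-5\eta}).
$$
As $\varrho\le r^{20\eta}$, we have $|\nu|\le1/2$ for $|X|\le2P$. Hence $\xi:=y/\ell=O(r^{-4\eta})$, and
$$
q:=\nu(A-\nu)-m_x^2\xi^2=O(\varrho^2r^{-18\eta})=O(\varrho).
$$

Fix a smooth function $\zeta$ with compact support in the unit disk, such that $0\le\zeta\le1$ and $\zeta=1$ for $|X|\le1/2$. Set
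$$
a(t,X)=1+A+\zeta\big(X/(2P)\big)\,q.
$$
Then $|a-1|+r|Da|+r^2\|D^2a\|\le N\varrho$ in all of $\bR^2$, and in particular $1/2\le a\le2$. The diffusion matrix will be $\operatorname{diag}(1,a)$, so that
$$
\sigma=\operatorname{diag}\big(\sqrt{3/4},\sqrt{a-1/4}\,\big).
$$
The increment of $\sigma$ over a distance $r'$ is at most $N\varrho\min(1,r'/r)\le N(r')^\alpha$. If $V$ denotes the square of the argument of $\rho$ in Hypothesis \ref{H2}, the left-hand side there is at most
$$
N\varrho\min(1,V/r^2)\le N\rho(\sqrt V).
$$
So $\sigma$ satisfies both hypotheses, with a constant $K$ independent of $h$.

Let $Z$ be a standard normal random variable, and put
$$
U(\xi)=-\mathbb E|\xi+Z|,\qquad J(\xi)=\sqrt{2/\pi}\,e^{-\xi^2/2}.
$$
Then $U''=-J$ and $\xi U'-U=J$. For $|X|\le P$ define $v=\ell\,U(y/\ell)$. We compute
\begin{gather*}
v_t=-\ell_tJ,\qquad v_x=-\ell_xJ,\qquad v_y=U'(\xi),\\
v_{xx}=-(\ell_{xx}+\ell_x^2\xi^2/\ell)J,\qquad v_{yy}=-J/\ell.
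\end{gather*}
In particular $|v|+|Dv|\le N$. For $|X|\le P$ the definition of $a$ gives
$$
a+\ell_x^2\xi^2=(1+\nu)(1+A-\nu).
$$
Together with \eqref{ell eq}, this yields the exact identity
\begin{equation}\label{exact}
v_t+v_{xx}+av_{yy}+\kappa J(\xi)=0.
\end{equation}

The convex function $\gamma\mapsto\gamma U'(\xi)-U(\gamma)$ attains its minimum $J(\xi)$ at $\gamma=\xi$. Accordingly, we put
$$
\cH(t,p)=\kappa\min_{|\gamma|\le r^{-\eta}}\big(\gamma p-U(\gamma)\big).
$$
If $|\xi|\le r^{-\eta}$, then $\cH(t,v_y)=\kappa J(\xi)$. Otherwise, taking $\gamma=r^{-\eta}\operatorname{sign}\xi$ and using that $U'$ decreases, we see that $\kappa J(\xi)\le\cH(t,v_y)\le\kappa J(r^{-\eta})$. Thus \eqref{exact} implies
\begin{equation}\label{resid}
|v_t+v_{xx}+av_{yy}+\cH(t,v_y)|\le\kappa J(r^{-\eta}),\qquad |X|\le P.
\end{equation}
By \eqref{kappa}, the Lipschitz constant of $\cH$ in $p$ is at most $Nr^{-1-2\eta}$.

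Finally, $1-\cos z\ge z^2/4$ for $|z|\le1$. So \eqref{CS} and \eqref{scales} give
\begin{equation}\label{v large}
\Delta^2_{he_1}v(0,0)=-2J(0)\,m(0,h)\ge\tfrac12e^{-2}J(0)\,h^2\vartheta\ge h^2\Theta(h)/N.
\end{equation}

\medskip
\emph{Step 3. A bounded solution in the whole space.} Fix a smooth even function $g(y)$ that is bounded together with its derivatives, is nonincreasing in $|y|$, and equals $1-|y|$ for $1\le|y|\le2$. Put
$$
k=\frac8{1-\alpha},\qquad \chi=\zeta\Big(\frac{2X}P\Big),\qquad
S_1=S+\frac{\ell_0^2(S)}2,\qquad S_2=S_1+\frac1j,
$$
where $j$ is large. For $t\ge S_2$ let $u=g(y)$, so that $u_t+\Delta u-g''=0$. Continue $u$ backwards in time by solving
\begin{align}
&u_t+\Delta u-j|u_y|=0&&\text{on }(S_1,S_2),\notag\\
&u_t+\Delta u=0&&\text{on }(S,S_1),\notag\\
&u_t+u_{xx}+au_{yy}+\cH(t,u_y)+kr^{-2}\chi(v-u)=0&&\text{on }(0,S),\label{true}\\
&u_t+\Delta u=0&&\text{on }(-\infty,0).\notag
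\end{align}
Each of these is a uniformly parabolic semilinear equation with smooth bounded coefficients and a nonlinearity that is globally Lipschitz in $(u,Du)$. By the classical theory \cite{LSU}, the solution exists and belongs to $C^{1+\alpha/2,2+\alpha}$ in each closed strip.

For $t\ge S$ we have $|u|\le\sup|g|$. Since $|v|\le N$ and $\int_0^S|\cH(t,0)|\,dt\le\int_0^S\kappa\,dt\le N$, the maximum principle gives $|u|\le N$ everywhere.

For $t\ge S$ the function $u$ does not depend on $x$. In the variable $\tau=j(S_2-t)$ the first equation becomes $u_\tau+|u_y|=j^{-1}u_{yy}$. By the convergence of the vanishing viscosity method \cite{CL}, as $j\to\infty$,
$$
u(S_1,X)\to\min_{|y'-y|\le1}g(y')=g(|y|+1)
$$
uniformly. The limit equals $-|y|$ for $|y|\le1$. Next,
$$
u(S,X)=\mathbb E\,u(S_1,x,y+\ell_0(S)Z),\qquad v(S,X)=-\mathbb E|y+\ell_0(S)Z|,
$$
and $\ell_0(S)\le R^{1-\eta}$. By the Gaussian tail bound, we can fix $j$ so large that
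\begin{equation}\label{terminal}
|u(S,X)-v(S,X)|\le R^k\qquad\text{for }|X|\le P(S).
\end{equation}

\medskip
\emph{Step 4. Comparison of $u$ and $v$.} In the region $\{0\le t\le S,\ |X|\le P(t)\}$ put $\omega=|X|^2/P^2$ and $W=r^{k(1-\omega)}$. Then
$$
W_t=\frac k{2r^2}\big[1-\omega-2(1-4\eta)\omega|\log r|\big]W.
$$
The bracket is at most $1$. Where $\chi\ne1$ we have $\omega\ge1/16$, and the bracket is at most $-1$. In both cases
$$
W_t-kr^{-2}\chi W\le-\tfrac12kr^{-2}W.
$$
On the other hand,
$$
\|D^2W\|+r^{-1-2\eta}|DW|\le Nr^{2\eta-2}|\log r|^2\,W.
$$
Since $k\ge8$ and $W\ge r^k$, it follows that
$$
W_t+W_{xx}+aW_{yy}+\kappa r^{-\eta}|W_y|-kr^{-2}\chi W\le-r^k<-\kappa J(r^{-\eta}).
$$
On the lateral boundary $W=1$, and for $t=S$ we have $W\ge R^k$. In view of \eqref{resid}, \eqref{true}, and \eqref{terminal}, the maximum principle gives $|u-v|\le NW$. In particular,
\begin{equation}\label{close}
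|u-v|\le Nr^{3k/4}\qquad\text{for }|X|\le P/2.
\end{equation}

\medskip
\emph{Step 5. Proof of (i).} Regard $f=kr^{-2}\chi(v-u)$ as a given function. Then $u$ is a solution on $\bR$ of an equation \eqref{bell} with $\Gamma=[-1,1]$ and $c^\gamma=0$. On $(0,S)$ its data are
$$
b^\gamma=(0,\kappa r^{-\eta}\gamma),\qquad f^\gamma=f-\kappa U(r^{-\eta}\gamma).
$$
By \eqref{close}, $|f|\le Nr^{3k/4-2}\le1$. So Lemma \ref{lem lip}, applied to a fixed multiple of $u$, gives $|Du|\le N$ everywhere. Hence $|Df|\le Nr^{-2}$. By interpolation, the $\alpha$-H\"older constant of $f$ is at most
$$
Nr^{3k(1-\alpha)/4-2}=Nr^4.
$$
Thus Hypotheses \ref{H1} and \ref{H2} hold, and $\sup|u|+F_\alpha\le N$.

Since $r(0)=h\le P(0)/2$, estimates \eqref{v large} and \eqref{close} yield
$$
\Delta^2_{he_1}u(0,0)\ge h^2\Theta(h)/N-Nh^6.
$$
Dividing $u$ and $f^\gamma$ by a constant, we obtain (i).

\medskip
\emph{Step 6. Proof of (ii).} We turn time into a third space variable, along which there is a large drift. Fix $h$ and the above example. Replace $c^\gamma$ with $1$ and $f^\gamma$ with $f^\gamma+u$. Then $u$ remains a solution, and $F_\alpha\le N$ because $|Du|\le N$.

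The functions $u,Du,D^2u$ are bounded and uniformly continuous. The data are bounded. They are also uniformly continuous in $t$, uniformly in $X$ and $\gamma$, on each component of $\bR\setminus\{0,S,S_1,S_2\}$. Mollify $u$, $\sigma$, $b^\gamma$, and $f^\gamma$ in $t$ at scale $\varepsilon$. Denote the resulting function by $u^\varepsilon$ and the resulting operator at time $t$ by $\cF^\varepsilon_t$. Then
$$
|u^\varepsilon_t+\cF_t^\varepsilon[u^\varepsilon]|\le e_\varepsilon(t),
$$
where each $e_\varepsilon$ can be taken smooth with a bounded derivative. The functions $e_\varepsilon$ are uniformly bounded and tend to zero uniformly outside any neighborhood of the four points. Hence
$$
E_\varepsilon(t)=\int_t^\infty e^{t-\tau}e_\varepsilon(\tau)\,d\tau
$$
tends to zero uniformly. Note that $E_\varepsilon'-E_\varepsilon=-e_\varepsilon$.

Consider the following elliptic equation in the variables $(X,z)\in\bR^3$:
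\begin{equation}\label{elliptic}
\tilde u_{zz}+n\tilde u_z+\cF^\varepsilon_{z/n}[\tilde u]=0.
\end{equation}
Mollification in $t$ preserves Hypotheses \ref{H1} and \ref{H2}. For fixed $\varepsilon$, the dependence on $z$ adds at most $C/n$ to the H\"older constants and at most $CV/n$ to the left-hand side in Hypothesis \ref{H2}, where $C$ is independent of $n$. Since $V\le N\rho(\sqrt V)$, for large $n$ equation \eqref{elliptic} satisfies both hypotheses with constants independent of $h$ and $\varepsilon$. It also satisfies Hypothesis \ref{H3} with some $F_0$, so it has a bounded solution $\tilde u$ by Theorem \ref{thm exist}.

The functions $u^\varepsilon\pm E_\varepsilon$ have bounded second derivatives in $t$. So, for large $n$,
$$
u^\varepsilon(z/n,X)\pm\big(E_\varepsilon(z/n)+\varepsilon\big)
$$
are a supersolution and a subsolution of \eqref{elliptic}, respectively. By \eqref{comp}, $\tilde u$ lies between them. Choosing first $\varepsilon$ and then $n$, we obtain $|\tilde u(X,z)-u(z/n,X)|\le h^3$ in $\bR^3$. After division by a constant, $\tilde u$ has the properties required in (ii). This completes the proof of Theorem \ref{thm sharp}.\qed

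\end{document}
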